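\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\begin{document}

\def\R{{\mathbb R}} \def\lg{{\rm lg}}

\title{\bf{A short reduction of the $K(\pi,1)$ and word problems to free of infinity Artin-Tits groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $A$ be the Artin-Tits group of a Coxeter graph $\Gamma$ with vertex set $S$, and let $E_\Gamma$ be the associated hyperplane complement. Godelle and Paris proved that $E_\Gamma$ is aspherical and $A$ has a solvable word problem as soon as the same holds for every full subgraph of $\Gamma$ with no label $\infty$. We give a short proof, in which both conclusions come from the coordinate projections $\R^S \to \R^T$, $T \subset S$. On points, such a projection retracts $E_\Gamma$ onto a copy of $E_{\Gamma_T}$. On chambers, it sends geodesics to geodesics, and so it respects the relations of $A$. The proof builds no auxiliary complex and uses only textbook facts on Coxeter groups, amalgamated products and homology.
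\end{abstract}


\section{Introduction}

We first fix the notation. Let $(m_{s,t})_{s,t \in S}$ be a {\it Coxeter matrix} on a finite set $S$, that is, a symmetric matrix with diagonal entries $1$ and all other entries in $\{2,3,\dots,\infty\}$. Let $\Gamma$ be its Coxeter graph. The {\it Artin-Tits group} $A=A_\Gamma$ has generating set $\Sigma=\{\sigma_s ; s \in S\}$ and relations
\[
\underbrace{\sigma_s\sigma_t\sigma_s\cdots}_{m_{s,t}} = \underbrace{\sigma_t\sigma_s\sigma_t\cdots}_{m_{s,t}} \qquad (s \neq t,\ m_{s,t} \neq \infty)\,.
\]
Adding the relations $\sigma_s^2=1$ gives the {\it Coxeter group} $W$, in which the image of $\sigma_s$ is written $s$. A subset $T \subset S$ spans a full subgraph $\Gamma_T$ and generates a subgroup $W_T$ of $W$, while $\Sigma_T=\{\sigma_t; t \in T\}$ generates a subgroup $A_T$ of $A$. We call $T$ {\it free of infinity} if $m_{s,t}$ is finite whenever $s,t \in T$.

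\bigskip\noindent
The group $W$ acts faithfully on $V=\R^S$ by
\begin{equation}\label{action}
(s\,x)_t = x_t + 2\cos(\pi/m_{s,t})\, x_s \qquad (s,t \in S,\ x \in V)\,.
\end{equation}
The {\it chambers} are the translates $wC$ of $C=[0,\infty)^S$, and the {\it Tits cone} $I$ is the interior of their union. Let $R$ be the set of {\it reflections}, that is, of conjugates of elements of $S$. Each $r \in R$ fixes a hyperplane $H_r$, its {\it wall}. For $s \in S$ this wall has equation $x_s=0$. The space we study is
\[
E=E_\Gamma=\{(x,y) \in I \times V \,;\ \text{no wall contains both } x \text{ and } y\}\,,
\]
and the {\it $K(\pi,1)$ problem} asks whether it is aspherical. Our purpose is to give a short proof of the following result.

\bigskip\noindent
{\bf Theorem} (Ellis, Sk\"oldberg \cite{EllSko}, Godelle, Paris \cite{GodPar1,GodPar2}).
{\it \begin{enumerate}
\item
The space $E_\Gamma$ is aspherical if and only if $E_{\Gamma_X}$ is aspherical for every free of infinity $X \subset S$.
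\item
The group $A$ has a solvable word problem if and only if $A_X$ has a solvable word problem for every free of infinity $X \subset S$.
\end{enumerate}}

\bigskip\noindent
This contains the main theorem of \cite{GodPar1} (Corollary 4.3 and Theorem 5.6 there), which is the source of the applications to virtual braid groups in that paper. Godelle and Paris construct retractions of the Salvetti complex, use them to show that a certain cube complex is CAT(0), and then compute normal cube paths. Their proof of Part 2 also assumes that the spaces $E_{\Gamma_X}$ are aspherical. Two recent preprints \cite{Open1,Open2} announce asphericity and a solution to the word problem for every $\Gamma$. Their methods are much heavier, and we use none of their results.

\bigskip\noindent
The shortest earlier proofs that we know argue by induction, splitting along a pair $s,t$ with $m_{s,t}=\infty$. This is done in \cite{EllSko} for Part 1 and in \cite{GodPar2} for Part 2 (see also \cite{BeCiPa,GaGaPa}), and we keep this induction. It is, however, the easy step, and the work lies in its inputs. For Part 1 these are the homotopy equivalence between $E$ and the Salvetti complex, Van der Lek's theorem \cite{Lek} that $A_{\Gamma_T} \to A$ is injective, and, for the ``only if'' direction, the retraction of \cite{GodPar1}. For Part 2 one needs the same injectivity, together with a test for membership in $A_T$. Both follow from a map $\pi_T$ from words on $\Sigma$ to words on $\Sigma_T$, provided one knows that $\pi_T$ respects the relations of $A$. Charney and Paris \cite{ChaPar} and Blufstein and Paris \cite{BluPar} deduce this from the retraction of \cite{GodPar1}. Godelle \cite{Godel} and Digne, Godelle and Michel \cite{DiGoMi} prove it algebraically. They develop a calculus of sequences of reflections or roots, apply Solomon's theorem on intersections of parabolic subgroups of $W$, and examine the three ways in which $W_T$ can meet a dihedral parabolic subgroup.

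\bigskip\noindent
We replace all of these inputs by two observations on the projection $\rho : \R^S \to \R^T$.
\begin{itemize}
\item
It maps $E_\Gamma$ to $E_{\Gamma_T}$, and on an explicit open subset of $E_\Gamma$ it is a trivial bundle with convex fiber. So Part 1 can be proved on $E$ itself, without a cellular model and without knowing the fundamental group of $E$.
\item
It sends geodesics of $W$ to geodesics of $W_T$. The two sides of a relation of $A$ are geodesics with the same ends, hence so are their images. So $\pi_T$ respects the relations, and neither Solomon's theorem nor the three cases are needed.
\end{itemize}

\bigskip\noindent
The objects we use are not new; our contribution is this way of arguing with them. The map $\pi_T$ is that of \cite{ChaPar,BluPar}, and its description by discarding the reflections outside $W_T$ is due to Godelle \cite{Godel}. The closest work is \cite{DiGoMi}. It notes that $\pi_T$ preserves reduced positive words, although it checks the relations by the three cases above, and it gives a version of $\pi_T$ on the Tits cone which relies on \cite{Lek}. Reading the relations of $A$ as identifications of minimal galleries is an idea of Deligne \cite{Delig}. Open sets like those of Section 3 go back to Van der Lek \cite{Lek} and to Charney and Davis \cite{ChaDav}, and our Mayer-Vietoris argument is the usual proof of Whitehead's gluing theorem (see \cite[Section II.7]{Brown}).

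\bigskip\noindent
Section 2 describes the effect of $\rho$ on chambers. Part 1 of the theorem is proved in Section 3 (Theorem 3.2) and Part 2 in Section 4 (Theorem 4.2). These last two sections are independent of each other.


\section{Projection onto a parabolic subgroup}

Write $\lg$ for the word length of $W$ with respect to $S$, and set $d(v,w)=\lg(v^{-1}w)$. A {\it path} in $W$ is a sequence $(w_0,\dots,w_n)$ whose {\it labels} $w_{i-1}^{-1}w_i$ lie in $S$. It is a {\it geodesic} if $d(w_0,w_n)=n$, that is, if its labels form a reduced expression. We use the following classical facts, for which we refer to \cite[Chapter IV, \S 1, and Chapter V, \S 4]{Bourb} and \cite[Chapters 3 and 4, and Appendix D]{Davis}. See also \cite{Tits} for (C3) and \cite{Vinbe} for (C5).

\begin{itemize}
\item[(C1)]
The order of $st$ is $m_{s,t}$. For $T \subset S$, the pair $(W_T,T)$ is the Coxeter system of $\Gamma_T$, its set of reflections is $R_T=R \cap W_T$, and $S \cap W_T=T$.
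\item[(C2)]
Each chamber lies on one side of each wall. Let $R(v,w)$ be the set of $r \in R$ such that $vC$ and $wC$ lie on opposite sides of $H_r$. Then $|R(v,w)|=d(v,w)$. An element $s \in S$ belongs to $R(1,w)$ if and only if $\lg(sw)<\lg(w)$.
\item[(C3)]
For $s \neq t$ and $m_{s,t} \neq \infty$, the words $sts\cdots$ and $tst\cdots$ of length $m_{s,t}$ are reduced. If $s_1 \cdots s_n$ and $t_1 \cdots t_n$ are reduced expressions of the same element of $W$, then $\sigma_{s_1} \cdots \sigma_{s_n}=\sigma_{t_1} \cdots \sigma_{t_n}$ in $A$ (the Matsumoto-Tits lemma).
\item[(C4)]
Distinct points of $C$ lie in distinct $W$-orbits. The stabilizer of $c \in C$ is $W_{J(c)}$, where $J(c)=\{s \in S; c_s=0\}$.
\item[(C5)]
The cone $I$ is convex, and a point of $C$ lies in $I$ if and only if its stabilizer is finite. The chambers and the walls form locally finite families in $I$.
\end{itemize}

\bigskip\noindent
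Let $T \subset S$. We denote by $C_T$, $I_T$, $H_r^T$ and $d_T$ the fundamental chamber, the Tits cone, the walls and the distance attached to $\Gamma_T$. Let $\rho : \R^S \to \R^T$ be the coordinate projection. By (\ref{action}) it is $W_T$-equivariant. Moreover,
\begin{equation}\label{walls}
H_r=\rho^{-1}(H_r^T) \quad \text{for all } r \in R_T\,.
\end{equation}
Indeed, both sides have equation $x_r=0$ when $r \in T$, and the general case follows by equivariance.

\bigskip\noindent
{\bf Proposition 2.1.}
{\it There is a map $p : W \to W_T$, equal to the identity on $W_T$, with the following properties.
\begin{enumerate}
\item
$\rho(wC) \subset p(w)C_T$ for all $w \in W$.
\item
Once consecutive repetitions are deleted, the image under $p$ of a path in $W$ is a path in $W_T$, and the image of a geodesic is a geodesic.
\end{enumerate}}

\bigskip\noindent
{\bf Proof.}
Given $w \in W$, choose a shortest element $w'$ of $W_Tw$, and define $p(w) \in W_T$ by $w=p(w)w'$. If $w \in W_T$, then $w'=1$ and $p(w)=w$. By (C2), no $t \in T$ belongs to $R(1,w')$, so $x_t \ge 0$ for all $x \in w'C$ and $t \in T$. This says that $\rho(w'C) \subset C_T$, and Part 1 follows by equivariance.

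\bigskip\noindent
Let $r \in R_T$. By Part 1 and (\ref{walls}), the wall $H_r^T$ separates $p(v)C_T$ from $p(w)C_T$ if and only if $H_r$ separates $vC$ from $wC$. Thus (C2), applied to $\Gamma_T$, gives
\[
d_T(p(v),p(w))=|R(v,w) \cap R_T|\,.
\]
In particular, adjacent elements have adjacent or equal images. Let $(w_0,\dots,w_n)$ be a geodesic. The set $R(w_0,w_n)$ has $n$ elements and is covered by the $n$ singletons $R(w_{i-1},w_i)$, so it is their disjoint union. Intersecting with $R_T$ we get
\[
d_T(p(w_0),p(w_n))=\sum_{i=1}^n d_T(p(w_{i-1}),p(w_i))\,,
\]
which means that the image is a geodesic.
\qed


\section{$K(\pi,1)$ problem}

By (C5), $E$ is obtained from a convex open set by removing a locally finite family of subspaces of codimension $2$, so it is a connected manifold. For $T \subset S$ we put
\[
O_T=I \setminus \bigcup_{w \notin W_T} wC \qquad \text{and} \qquad N_T=E \cap (O_T \times V)\,.
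\]
These sets are $W_T$-invariant, and they are open by (C5). Every point of $I$ can be written $uc$ with $u \in W$ and $c \in C \cap I$. By (C4), the point determines $c$, and $uc \in wC$ if and only if $w \in uW_{J(c)}$. Therefore
\begin{equation}\label{star}
uc \in O_T \quad \Longleftrightarrow \quad u \in W_T \ \text{ and } \ J(c) \subset T\,.
\end{equation}
The next statement plays for $E$ the role that Theorem 2.2 of \cite{GodPar1} plays for the Salvetti complex.

\bigskip\noindent
{\bf Proposition 3.1.}
{\it The map $\rho \times \rho$ sends $E$ into $E_{\Gamma_T}$, and its restriction $N_T \to E_{\Gamma_T}$ is a homotopy equivalence. In particular, the inclusion $N_T \hookrightarrow E$ is injective on all homotopy groups.}

\bigskip\noindent
{\bf Proof.}
The map $\rho$ is open and sends chambers into chambers (Proposition 2.1), so $\rho(I) \subset I_T$. Together with (\ref{walls}), this proves the first assertion.

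\bigskip\noindent
Let $Q=(0,\infty)^{S \setminus T}$. For $c \in C_T$ and $q \in Q$, the points $c$ and $(c,q) \in C$ have the same stabilizer by (C4). In particular $c \in I_T$ if and only if $(c,q) \in I$. Hence, by (C4) and (\ref{star}), the formula
\[
\psi(uc,q)=u\,(c,q) \qquad (u \in W_T,\ c \in C_T \cap I_T,\ q \in Q)
\]
gives a well-defined bijection $\psi : I_T \times Q \to O_T$, and $\rho \circ \psi$ is the first projection. For each $u \in W_T$, it maps $(uC_T \cap I_T) \times Q$ onto $uC \cap O_T$ by the restriction of a linear isomorphism. These sets form locally finite closed covers of the two sides, so $\psi$ is a homeomorphism.

\bigskip\noindent
By (\ref{star}), the stabilizer of a point of $O_T$ lies in $W_T$, so a wall $H_r$ can meet $O_T$ only if $r \in R_T$. In view of (\ref{walls}), it follows that
\[
N_T=\{(x,y) \in O_T \times V \,;\ (\rho(x),\rho(y)) \in E_{\Gamma_T}\}\,.
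\]
Thus $\psi$ identifies $N_T$ with $E_{\Gamma_T} \times Q \times \R^{S \setminus T}$, and $\rho \times \rho$ with the projection onto the first factor.
\qed

\bigskip\noindent
{\bf Theorem 3.2.}
{\it The space $E$ is aspherical if and only if $E_{\Gamma_X}$ is aspherical for every free of infinity $X \subset S$.}

\bigskip\noindent
{\bf Proof.}
By Proposition 3.1, the homotopy groups of every $E_{\Gamma_T}$ embed in those of $E$, so the condition is necessary. We prove that it is sufficient by induction on $|S|$. There is nothing to do if $S$ is free of infinity. Otherwise, pick $s,t$ with $m_{s,t}=\infty$, and put $X=S \setminus \{s\}$, $Y=S \setminus \{t\}$ and $Z=X \cap Y$. For $T \in \{X,Y,Z\}$, consider
\[
U_T=\{(uc,y) \in E \,;\ u \in W,\ c \in C \cap I,\ J(c) \subset T\}\,.
\]
If $c \in C \cap I$, then $W_{J(c)}$ is finite, so $J(c)$ does not contain both $s$ and $t$. Hence
\[
U_X \cup U_Y=E \qquad \text{and} \qquad U_X \cap U_Y=U_Z\,.
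\]

\bigskip\noindent
By (\ref{star}), $U_T$ is the disjoint union of the open sets $wN_T$, one for each coset $wW_T$. By Proposition 3.1 and the inductive hypothesis, each of them is connected and aspherical, and its fundamental group injects into that of $E$. Let $\tilde U_T$ be the preimage of $U_T$ in the universal cover $\tilde E$ of $E$. Every component of $\tilde U_T$ is then the universal cover of an aspherical manifold, so $H_k(\tilde U_T)=0$ for $k \ge 1$. The Mayer-Vietoris sequence
\[
H_k(\tilde U_X) \oplus H_k(\tilde U_Y) \longrightarrow H_k(\tilde E) \longrightarrow H_{k-1}(\tilde U_Z)
\]
shows that $H_k(\tilde E)=0$ for $k \ge 2$. As $\tilde E$ is simply connected, all its homotopy groups vanish by the Hurewicz theorem.
\qed


\section{Word problem}

By a {\it word on $\Sigma_T$} we mean a word in the letters $\sigma_t^{\pm 1}$, $t \in T$. All we need to know about the subgroups $A_T$ is the following statement, which we deduce directly from Proposition 2.1.

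\bigskip\noindent
{\bf Proposition 4.1} (Van der Lek \cite{Lek}, Charney, Paris \cite{ChaPar}).
{\it Let $T \subset S$.
\begin{enumerate}
\item
The natural homomorphism $A_{\Gamma_T} \to A_T$ is an isomorphism.
\item
If an element of $A_T$ is represented by a word on $\Sigma$ of length $n$, then it is represented by a word on $\Sigma_T$ of length at most $n$.
\end{enumerate}}

\bigskip\noindent
{\bf Proof.}
A word $\omega=\sigma_{s_1}^{\varepsilon_1} \cdots \sigma_{s_n}^{\varepsilon_n}$, with $\varepsilon_i=\pm 1$, traces the path $(w_0,\dots,w_n)$ in $W$, where $w_i=s_1 \cdots s_i$. By Proposition 2.1, $t_i=p(w_{i-1})^{-1}p(w_i)$ lies in $T \cup \{1\}$. Put
\[
\pi_T(\omega)=\sigma_{t_1}^{\varepsilon_1} \cdots \sigma_{t_n}^{\varepsilon_n}\,,
\]
where the letters with $t_i=1$ are omitted. This is a word on $\Sigma_T$ of length at most $n$. It equals $\omega$ if $\omega$ is a word on $\Sigma_T$, because $p$ is the identity on $W_T$.

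\bigskip\noindent
We claim that, if $\omega$ and $\omega'$ are equal in $A$, then $\pi_T(\omega)$ and $\pi_T(\omega')$ are equal in $A_{\Gamma_T}$. We may assume that $\omega'$ is obtained from $\omega$ by deleting a subword $\sigma_s^{\varepsilon}\sigma_s^{-\varepsilon}$, or by replacing one side of a defining relation with the other. Neither move changes the image of the subword in $W$. So the remaining letters trace the same edges as before, and make the same contributions to $\pi_T$. It remains to look at the subword itself.
\begin{itemize}
\item
A subword $\sigma_s^{\varepsilon}\sigma_s^{-\varepsilon}$ runs along an edge and back. It contributes either nothing or $\sigma_t^{\varepsilon}\sigma_t^{-\varepsilon}$ for some $t \in T$.
\item
The two sides of a defining relation are positive words which trace geodesics with the same ends. By Proposition 2.1, their contributions are positive words which trace geodesics of $W_T$ with the same ends. These are equal in $A_{\Gamma_T}$ by (C3), applied to $\Gamma_T$.
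\end{itemize}
This proves the claim. Applied to two words on $\Sigma_T$, it gives Part 1. If $\omega$ is equal in $A$ to a word $\omega'$ on $\Sigma_T$, it shows that $\pi_T(\omega)$ represents the same element as $\pi_T(\omega')=\omega'$, which gives Part 2.
\qed

\bigskip\noindent
We conclude by the amalgam argument of \cite{GodPar2}. That a bound as in Proposition 4.1 reduces membership in $A_T$ to a finite search is a standard remark, made for instance in \cite{Open2}.

\bigskip\noindent
{\bf Theorem 4.2.}
{\it The group $A$ has a solvable word problem if and only if $A_X$ has a solvable word problem for every free of infinity $X \subset S$.}

\bigskip\noindent
{\bf Proof.}
A solution for $A$ restricts to a solution for each $A_X$. For the converse we use induction on $|S|$, and we may assume that $m_{s,t}=\infty$ for some $s,t$. Put $X=S \setminus \{s\}$, $Y=S \setminus \{t\}$ and $Z=X \cap Y$. No defining relation of $A$ involves both $\sigma_s$ and $\sigma_t$, so Part 1 of Proposition 4.1 yields
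\[
A=A_X \ast_{A_Z} A_Y\,.
\]
The groups $A_X \simeq A_{\Gamma_X}$ and $A_Y \simeq A_{\Gamma_Y}$ have solvable word problems by induction.

\bigskip\noindent
Given a word $\omega$ on $\Sigma$, cut it as $\omega=\omega_1 \cdots \omega_k$, where the factors are alternately words on $\Sigma_X$ and words on $\Sigma_Y$. If $k \le 1$, apply the solution for $A_X$ or $A_Y$. If $k \ge 2$, compare each $\omega_i$, in $A_X$ or in $A_Y$, with the finitely many words on $\Sigma_Z$ that are no longer than $\omega_i$. If some $\omega_i$ is equal to such a word, substitute that word for $\omega_i$, merge it with the neighboring factors, and start again with a smaller $k$. Otherwise, by Part 2 of Proposition 4.1, the factors lie alternately in $A_X \setminus A_Z$ and $A_Y \setminus A_Z$. By the normal form theorem for amalgamated products \cite[Chapter IV, Theorem 2.6]{LynSch}, such a product is nontrivial, so $\omega \neq 1$ in $A$.
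\qed

\bigskip\noindent
{\bf Remark.}
The algorithm performs no computation in $W$, since $\pi_T$ serves only to prove that it is correct. In practice one would rather compute $\pi_Z(\omega_i)$ and compare $\omega_i$ with this single word, as is done for virtual braid groups in \cite{BeCiPa}.

\bigskip\noindent
{\bf Remark.}
Propositions 3.1 and 4.1 also give Corollary 2.4 and Proposition 2.7 of \cite{GodPar1}: asphericity passes from $\Gamma$ to every $\Gamma_T$, and a solution to the word problem in $A$ allows one to recognize the elements of $A_T$ and to write them on $\Sigma_T$. The results of \cite{GodPar1} on the cube complex itself (Theorems 3.1 and 4.2 there) are neither used nor reproved here.


\end{document}
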